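\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\e{{\rm e}}
\def\Op{{\rm Op}_\eps}

\begin{document}
\title[]{Limits of energy densities on groups of Heisenberg type:\\
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermanian-Kammerer and Fischer have stated a description, at all time scales, of the
weak limits of the energy densities for the Schr\"odinger equation on a group of
Heisenberg type. We deduce three of its five cases from two elementary $L^2$ estimates,
without operator-valued symbols or $C^*$-algebras. An explicit solution shows that the
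two other cases are false as stated. The same two estimates give the correct statements
in these cases, and the original ones under an additional assumption.
\end{abstract}

\subjclass[2010]{35Q40, 43A80, 58J47}
\keywords{H-type groups, Schr\"odinger equation, Landau levels, weak limits of energy densities.}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be an $H$-type group with Lie algebra $\mathfrak v\oplus\mathfrak z$, where
$\dim\mathfrak v=2d$ and $\dim\mathfrak z=p$. We write $x=(v,z)$ for its points,
$\Delta_G=\sum_jV_j^2$ for its sublaplacian and $D=-i\nabla_z$ for the central frequency;
the definitions are in Section~\ref{sec:notation}. Given $\aleph>-2$, we study
$$
\psi^\eps(t)=\e^{i\frac{t}{2\eps^\aleph}\Delta_G}\psi^\eps_0,\qquad 0<\eps<1,
$$
for a bounded family $(\psi^\eps_0)$ of $L^2(G)$ such that, for some $\sigma,C>0$ and all $\eps$,
\begin{equation}\label{eq:Hs}
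\|(-\eps^2\Delta_G)^{\sigma/2}\psi^\eps_0\|+\|(-\eps^2\Delta_G)^{-\sigma/2}\psi^\eps_0\|\le C .
\end{equation}
Norms without subscript are those of $L^2(G)$ or of operators on it, and $\mathcal M^+$
stands for finite positive measures. Weak limits are taken along sequences $\eps\to0$,
against compactly supported functions.

The weak limits $d\varrho_t(x)\otimes dt$ of $|\psi^\eps(t,x)|^2dx\,dt$ are the subject of
Theorem~1.1 of Fermanian-Kammerer and Fischer \cite{FF} (we refer throughout to the arXiv
version of that article). Our purpose is to give a short proof of it. This cannot be done
for the whole statement, because \emph{two of its five cases are false}. It asserts that
$\varrho_t$ is constant in time if $\aleph\in(-1,0)$, and that
\begin{equation}\label{eq:lines}
\varrho_t(x)=\varrho_0^{\mathfrak z^*}(x)
+\int_{\mathfrak v^*}\varsigma_0\big({\rm Exp}(t\,\omega\cdot V)x,d\omega\big),
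\qquad \varrho_0^{\mathfrak z^*}\in\mathcal M^+(G),\quad
\varsigma_0\in\mathcal M^+(G\times\mathfrak v^*),
\end{equation}
if $\aleph=-1$. Proposition~\ref{prop:counter} below contradicts both assertions.

The next theorem has the hypotheses of \cite{FF}. Parts (1), (4) and (5) are the three other
cases of \cite[Theorem~1.1]{FF}. Parts (2) and (3) replace the false ones, and Part (6)
gives a condition under which these hold. We denote by $\Phi_t$ the sub-Riemannian geodesic
flow on $T^*G$ and by $\pi:T^*G\to G$ the projection.

\begin{theorem}\label{theo:main}
Under the assumption \eqref{eq:Hs}, each weak limit of $|\psi^\eps(t,x)|^2dx\,dt$ can be
written $d\varrho_t(x)\otimes dt$, with $t\mapsto\varrho_t$ bounded and weakly continuous from
$\R$ to $\mathcal M^+(G)$. Furthermore:
\begin{enumerate}
\item If $\aleph\in(-2,-1)$, then $\varrho_t=\varrho_0$ is a weak limit of $|\psi_0^\eps|^2dx$.
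\item If $\aleph=-1$, then $\varrho_t=\varrho^\infty+(\pi\circ\Phi_t)_*\mu$ with
$\varrho^\infty\in\mathcal M^+(G)$ and $\mu\in\mathcal M^+(T^*G)$.
\item If $\aleph\in(-1,0]$, there is $m\in\mathcal M^+(G\times\mathfrak z)$ such that
$$
\int_G\phi\,d\varrho_t=\int_{G\times\mathfrak z}\phi(v,z+tw)\,dm(v,z,w),
\qquad\phi\in\mathcal C_c^\infty(G).
$$
\item If $\aleph=0$, then
$\varrho_t=\sum_{n\in\N}\int_{\mathfrak z^*\setminus\{0\}}\gamma_{n,t}(x,d\lambda)$, where the maps
$t\mapsto\gamma_{n,t}$ are bounded and weakly continuous with values in
$\mathcal M^+(G\times(\mathfrak z^*\setminus\{0\}))$ and solve, as distributions,
$$
\Big(\partial_t-\frac{2n+d}{2|\lambda|}\mathcal Z^{(\lambda)}\Big)\gamma_{n,t}=0,
\qquad \mathcal Z^{(\lambda)}=\lambda\cdot\nabla_z .
$$
\item If $\aleph>0$, then $\varrho_t=0$.
\item Suppose that $\aleph\in[-1,0)$ and that
\begin{equation}\label{eq:gap}
\forall R>1,\qquad
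\lim_{\eps\to0}\big\|{\bf 1}_{[1/R,R]}(\eps^{2+\aleph}|D|)\psi^\eps_0\big\|=0 .
\end{equation}
Then $\varrho_t$ is constant in time if $\aleph>-1$, and has the form \eqref{eq:lines} if $\aleph=-1$.
\end{enumerate}
The measures $\varrho^\infty$, $\mu$, $m$ and $\varsigma_0$ are built from the initial data alone,
along a subsequence.
\end{theorem}

In \cite{FF}, the conclusions are phrased as the existence of a splitting
$\varrho_t=\varrho_t^{\mathfrak v^*}+\varrho_t^{\mathfrak z^*}$. For $\aleph=-1$, it is given by
the two terms of \eqref{eq:lines}, and otherwise one may take $\varrho_t^{\mathfrak v^*}=0$;
see also Remark~\ref{rem:split}. Without \eqref{eq:gap}, no choice of splitting can save the
original statement:

\begin{proposition}\label{prop:counter}
On the three-dimensional Heisenberg group, for each $\aleph\in[-1,0)$, there are normalised data
satisfying \eqref{eq:Hs} for which $\varrho_t$ is the Dirac mass at $(v,z)=(0,t)$ if $\aleph>-1$,
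and the uniform probability on the circle $\{|v|=2,\ z=t\}$ if $\aleph=-1$. In the second case,
$\varrho_t$ is not of the form \eqref{eq:lines}.
\end{proposition}

Let us explain the mechanism. Since the work of Bahouri, G\'erard and Xu \cite{BGX}, it is known
that a wave in the $n$-th Landau level travels along the center at speed $n+d/2$. Condition
\eqref{eq:Hs} fixes the size of $(2n+d)|D|$ but not that of $n$. During a time $\eps^{-\aleph}$,
the levels $n\sim\eps^{\aleph}$ cover a distance of order one. Hence every
$\aleph\in[-1,0]$ is a transitional scale for some data.

\medskip

The proof in \cite{FF} goes through a pseudodifferential calculus with operator-valued symbols,
the states of a $C^*$-algebra and an Egorov theorem. That method is carried over to compact
quotients in \cite{FL}. We neither use nor reprove these operator-valued results. Instead, we
compare $|D|$ with $(-\Delta_G)^{1/2}$ and prove one estimate on each side.
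\begin{enumerate}
\item Where $|D|$ is much larger, the solution is a sum of travelling waves which do not
interfere (Proposition~\ref{prop:waves}).
\item Elsewhere, it leaves compact sets quickly, for reasons of homogeneity alone
(Proposition~\ref{prop:escape}).
\end{enumerate}
Each estimate takes less than a page and treats all the Landau levels at once. Pseudodifferential
operators appear only for $\aleph=-1$, and they are the Euclidean ones.

\medskip

The ingredients have a history. The joint spectral calculus of $\Delta_G$ and $D$ is that of
Strichartz \cite{St}; Letrouit \cite{Le} applied such a calculus to quantum limits. For
eigenfunctions on contact manifolds, the separation of a part carried by the geodesic flow from a
part at infinite vertical frequency, as in Part (2), is found in \cite{CHT}. The intermediate
frequencies $\eps^{-1}\ll|D|\ll\eps^{-2}$ are singled out in \cite{BS,AS} for Grushin operators, and
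by Arnaiz and Rivi\`ere \cite{AR}, who use scalar measures, in the contact case. The proof of
Proposition~\ref{prop:waves} combines Weinstein's averaging along a periodic flow \cite{We} with a
Husimi transform, as in \cite{LP}. Deriving local decay from dilations is the idea of Mourre
theory \cite{Mo}; for smoothing estimates on groups, see \cite{Ma,FMRS}.

\medskip

Section~\ref{sec:estimates} fixes the notation and states the two estimates, which are proved in
Section~\ref{sec:proofs}. Theorem~\ref{theo:main} is deduced in Section~\ref{sec:theorem}. The
counter-example occupies Section~\ref{sec:counter} and is independent of the two estimates.

\section{Main estimates}\label{sec:estimates}

\subsection{H-type groups and notation}\label{sec:notation}

Orthonormal bases identify $\mathfrak v$ and $\mathfrak v^*$ with $\R^{2d}$, and $\mathfrak z$ and
$\mathfrak z^*$ with $\R^p$. The group $G$ is $\R^{2d}\times\R^p$ with the Lebesgue measure and the
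law $(v,z)(v',z')=(v+v',z+z'+\frac12[v,v'])$. The skew-symmetric matrices defined by
$v'\cdot B(\lambda)v=\lambda\cdot[v',v]$ satisfy $B(\lambda)^2=-|\lambda|^2{\rm Id}$. With $(e_j)$
the basis of $\R^{2d}$, we set
$$
V_j=\partial_{v_j}+\tfrac12[e_j,v]\cdot\nabla_z .
$$
The flow of $\omega\cdot V$ is then $x\mapsto{\rm Exp}(t\,\omega\cdot V)x=(t\omega,0)x$, as in
\cite{FF}; reversing the bracket exchanges left and right. The $V_j$ are divergence free, commute
with $D$, and satisfy $v\cdot V=v\cdot\nabla_v$.

In the sequel, $\phi\in\mathcal C_c^\infty(G)$ is real valued and $C_\phi$ depends only on $\phi$
and $G$. For a Lipschitz function $b$ on $\R^p$, we have
\begin{equation}\label{eq:comm}
\|[\phi,b(D)]\|\le C_\phi\,{\rm Lip}(b).
\end{equation}
Indeed, $\phi=\int c(v,k)\e^{ik\cdot z}dk$ with $\int|k|\sup_v|c(v,k)|\,dk<\infty$, and
$[b(D),\e^{ik\cdot z}]=\e^{ik\cdot z}(b(D+k)-b(D))$.

\subsection{The sublaplacian}

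Let $L=-\Delta_G$ be the self-adjoint realisation and $U(s)=\e^{-isL/2}$, so that
$\psi^\eps(t)=U(\eps^{-\aleph}t)\psi_0^\eps$. Recall that $\|L^{1/2}f\|^2=\sum_j\|V_jf\|^2$.
The Fourier transform in $z$ turns $L$ into the family of Landau Hamiltonians
$|-i\nabla_v+\frac12B(\lambda)v|^2$. For $\lambda\ne0$, an orthogonal change of variables and a
dilation reduce this operator to $|\lambda|$ times the twisted Laplacian of $\C^d$, whose
spectrum is $\{2n+d:n\in\N\}$, see \cite[Chapter~1]{Th}. Thus $L$ and $D$ have a joint spectral
calculus, and
\begin{equation}\label{eq:levels}
L=2|D|N,\qquad N=\sum_{n\in\N}\nu_n\Pi_n,\qquad \nu_n=n+\frac d2,
\end{equation}
where the $\Pi_n$ are mutually orthogonal projections with sum ${\rm Id}$. In particular,
$d|D|\le L$. We say that $u$ is \emph{localised} in a Borel set $\Omega$ of values of $(L,D)$ when
$u={\bf 1}_\Omega(L,D)u$. This property is preserved by $U(s)$ and by the other functions of $(L,D)$.

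\subsection{The two estimates}

\begin{proposition}\label{prop:waves}
Let $\delta\in(0,1]$ and let $u\in L^2(G)$ be localised in a bounded subset of
$\{L^{1/2}\le\delta|D|\}$. There is a measure $m_u\in\mathcal M^+(G\times\mathfrak z)$ of total mass
$\|u\|^2$, giving the mass $\|\Pi_nu\|^2$ to $\{|w|=\nu_n\}$ for each $n$, such that for all $\phi$
and all $s\in\R$,
$$
\Big|\int_G\phi\,|U(s)u|^2dx-\int\phi(v,z+sw)\,dm_u(v,z,w)\Big|
\le C_\phi\big(\delta^{1/2}+\delta|s|\big)\|u\|^2 .
$$
\end{proposition}

\begin{proposition}\label{prop:escape}
Let $E,S>0$ and $M\ge1$. If $u\in L^2(G)$ is localised in $\{L\ge E,\ 1+L^{1/2}+|D|\le M\}$, then
$$
\frac1S\int_{-S}^S\|\phi\,U(s)u\|^2ds\le C_\phi\Big(\frac M{SE}\Big)^{2/3}\|u\|^2 .
$$
\end{proposition}

\section{Proof of Propositions~\ref{prop:waves} and~\ref{prop:escape}}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:waves}}

Where $u$ is localised, $d|D|\le L\le\delta^2|D|^2$. Hence $L$, $|D|$, $|D|^{-1}$ and $N$ are
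bounded there, which justifies the computations below.

\subsubsection{The Landau levels do not interfere}
Fix $s$, and set $u_\theta=\e^{i\theta N}U(s)u$ and $F(\theta)=(\phi u_\theta,u_\theta)$. With
$f=|D|^{-1}u_\theta$, we have $2Nu_\theta=Lf$. An integration by parts gives
$$
F'(\theta)={\rm Im}\,(\phi|D|f,Lf)
=\sum_j{\rm Im}\,\big((V_j\phi)u_\theta,V_jf\big)
+\frac1{2i}\sum_j\big([\phi,|D|]V_jf,V_jf\big).
$$
Since $\sum_j\|V_jf\|^2=\|L^{1/2}|D|^{-1}u\|^2\le\delta^2\|u\|^2$, we get
$|F'|\le C_\phi\delta\|u\|^2$ from \eqref{eq:comm}. We compare $F(0)$ with the mean of $F$ over
$[0,2\pi]$. The differences $\nu_n-\nu_{n'}$ are integers, so only the diagonal terms contribute to
the mean, and
\begin{equation}\label{eq:step1}
\Big|\int\phi\,|U(s)u|^2dx-\sum_n\int\phi\,|U(s)\Pi_nu|^2dx\Big|\le C_\phi\,\delta\,\|u\|^2 .
\end{equation}

\subsubsection{Decomposition in central frequency}
Fix $g\in\mathcal C_c^\infty(\R^p)$ supported in the unit ball, with $\int|g|^2=1$, and let
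$g_\delta(\lambda)=\delta^{p/4}g(\delta^{1/2}\lambda)$. For $f\in L^2(G)$,
$$
g_\delta(D-\zeta)f(v,z)=\int\e^{i\zeta\cdot y}\,\check g_\delta(y)f(v,z-y)\,dy,
$$
where $\check g_\delta$ is the inverse Fourier transform. By the Plancherel formula in $\zeta$, the
function $\int|g_\delta(D-\zeta)f|^2d\zeta$ is the convolution in $z$ of $|f|^2$ with
$(2\pi)^p|\check g_\delta|^2$. The latter is a probability density whose first absolute moment is
$O(\delta^{1/2})$. Therefore the functions $u_{n,\zeta}=g_\delta(D-\zeta)\Pi_nu$ satisfy
$\int\|u_{n,\zeta}\|^2d\zeta=\|\Pi_nu\|^2$ and
\begin{equation}\label{eq:step2}
\Big|\int\phi\,|U(s)\Pi_nu|^2dx-\iint\phi\,|U(s)u_{n,\zeta}|^2dx\,d\zeta\Big|
\le C_\phi\,\delta^{1/2}\|\Pi_nu\|^2 .
\end{equation}

\subsubsection{Each piece is a travelling wave}
Write $\hat\zeta=\zeta/|\zeta|$. The central frequencies $\lambda$ of $u_{n,\zeta}$ satisfy
$|\lambda-\zeta|^2\le1/\delta$ and $2\nu_n\le\delta^2|\lambda|$. As
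$|\hat\lambda-\hat\zeta|\le2|\lambda-\zeta|/|\lambda|$, this implies
$$
0\le\nu_n\big(|\lambda|-\lambda\cdot\hat\zeta\big)
=\frac{\nu_n|\lambda|}2\,|\hat\lambda-\hat\zeta|^2
\le\frac{2\nu_n}{|\lambda|}\,|\lambda-\zeta|^2\le\delta .
$$
By \eqref{eq:levels}, $U(s)u_{n,\zeta}=\e^{-is\nu_n|D|}u_{n,\zeta}$, while
$\e^{-is\nu_n\hat\zeta\cdot D}$ is a translation in $z$. Hence
\begin{equation}\label{eq:step3}
\big\|U(s)u_{n,\zeta}-u_{n,\zeta}(v,z-s\nu_n\hat\zeta)\big\|\le\delta|s|\,\|u_{n,\zeta}\| .
\end{equation}
We define $m_u$ by
$$
\int a\,dm_u=\sum_n\iint a(x,\nu_n\hat\zeta)\,|u_{n,\zeta}(x)|^2dx\,d\zeta .
$$
The proposition follows from \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}. \qed

\subsection{Proof of Proposition~\ref{prop:escape}}

We may assume $SE\ge M$, the estimate being trivial otherwise. The unitary dilations
$T_rf(v,z)=r^{d+p}f(rv,r^2z)$ satisfy $LT_r=r^2T_rL$ and $DT_r=r^2T_rD$. For $\rho\in(0,1]$, let
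$$
A=\frac1\rho\int_1^{1+\rho}T_r\,dr .
$$
We show that $A$ is locally close to the identity, and that $AU(s)u$ is small on average in $s$.

First, $r\partial_rT_rf=(d+p+v\cdot V+2z\cdot\nabla_z)T_rf$. Taking $f=U(s)u$ and using that $\phi$
has compact support, we find $\|\phi\,\partial_rT_rf\|\le C_\phi M\|u\|$ for $1\le r\le2$. Thus
\begin{equation}\label{eq:local}
\|\phi\,(A-{\rm Id})U(s)u\|\le C_\phi\,\rho M\|u\| .
\end{equation}

Next, $T_rU(s)=U(r^{-2}s)T_r$. For $r,r'\in[1,2]$ and $\kappa=r^{-2}-r'^{-2}$, the spectral theorem gives
$$
\int_\R\e^{-s^2/S^2}\big(T_rU(s)u,T_{r'}U(s)u\big)\,ds
=\sqrt\pi\,S\,\big(\e^{-(S\kappa L/4)^2}T_ru,T_{r'}u\big).
$$
Now $|\kappa|\ge|r-r'|/4$ and $T_ru$ is localised in $\{L\ge E\}$. The right-hand side is therefore
at most $\sqrt\pi\,S\,\e^{-(SE(r-r')/16)^2}\|u\|^2$ in modulus. Averaging over $r,r'\in[1,1+\rho]$,
we obtain
\begin{equation}\label{eq:mean}
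\int_\R\e^{-s^2/S^2}\|AU(s)u\|^2ds\le\frac{16\pi}{\rho E}\|u\|^2 .
\end{equation}
By \eqref{eq:local} and \eqref{eq:mean}, the quantity to be estimated is at most
$C_\phi\big(\rho^2M^2+(\rho SE)^{-1}\big)\|u\|^2$. We choose $\rho=(M^2SE)^{-1/3}\le1$. \qed

\section{Proof of Theorem~\ref{theo:main}}\label{sec:theorem}

We fix a sequence $\eps\to0$ defining the weak limit, and extract subsequences freely. In
particular, $|\psi_0^\eps|^2dx$ may be assumed to have a weak limit. In each case we compute
$\varrho_t$, and the first assertion of the theorem can be read off the formula.

For $K\ge1$, let $\psi_K^\eps(t)={\bf 1}_{[1/K,K]}(\eps^2L)\psi^\eps(t)$. By \eqref{eq:Hs},
\begin{equation}\label{eq:trunc}
\sup_{t\in\R}\|\psi^\eps(t)-\psi_K^\eps(t)\|\le CK^{-\sigma/2}.
\end{equation}
In Sections~\ref{sec:short} to~\ref{sec:middle}, we take $K=\log(1/\eps)$. We may then replace
$\psi^\eps$ by $\psi^\eps_K$, and any positive power of $\eps$ absorbs any power of $K$.

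\subsection{The case $\aleph\in(-2,-1)$}\label{sec:short}

For $f=U(s)\psi_K^\eps(0)$,
$$
\frac d{ds}(\phi f,f)=-{\rm Im}\,(\phi f,Lf)=-\sum_j{\rm Im}\,\big((V_j\phi)f,V_jf\big)
=O(K^{1/2}\eps^{-1}).
$$
Between $s=0$ and $s=\eps^{-\aleph}t$, the variation is $O(|t|K^{1/2}\eps^{-1-\aleph})$, which tends
to $0$. This is Part (1).

\subsection{The case $\aleph>0$}

Since $|D|\le L$, Proposition~\ref{prop:escape} applies to $\psi_K^\eps(0)$ with
$E=\eps^{-2}/K$, $M=3K\eps^{-2}$ and $S=T\eps^{-\aleph}$, for any fixed $T>0$. As
$M/(SE)=3K^2\eps^\aleph/T\to0$, we get $\int_{-T}^T\|\phi\,\psi_K^\eps(t)\|^2dt\to0$. This is Part (5).

\subsection{The case $\aleph\in(-1,0]$}\label{sec:middle}

Let $\delta=\eps^{(1+\aleph)/2}$ and split
$$
\psi_K^\eps(0)=u+u',\qquad u={\bf 1}_{L^{1/2}\le\delta|D|}\,\psi_K^\eps(0).
$$
Proposition~\ref{prop:escape} applies to $u'$ with the same $E$ and $S$ as above and
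$M=3K^{1/2}/(\eps\delta)$. Since $M/(SE)=3K^{3/2}\delta/T\to0$, the function
$U(\eps^{-\aleph}t)u'$ tends to $0$ in $L^2_{\rm loc}(\R\times G)$ and can be discarded.

To $u$ we apply Proposition~\ref{prop:waves}. Its error term tends to $0$ because
$|s|=\eps^{-\aleph}|t|\le|t|$. Let $m^\eps$ be the image of $m_u$ under $w\mapsto\eps^{-\aleph}w$.
For $\theta\in\mathcal C_c(\R)$, we obtain
$$
\iint\theta(t)\phi(x)|\psi^\eps(t,x)|^2dx\,dt=\int\Theta\,dm^\eps+o(1),
\qquad\Theta(v,z,w)=\int\theta(t)\phi(v,z+tw)\,dt .
$$
The continuous function $\Theta$ vanishes at infinity on $G\times\mathfrak z$: it is $O(1/|w|)$
uniformly in $x$, and compactly supported in $x$ when $w$ stays bounded. The masses of the $m^\eps$
being bounded, a subsequence converges against all such functions to some
$m\in\mathcal M^+(G\times\mathfrak z)$. This proves Part (3).

If $\aleph=0$, the $m^\eps$ are carried by the closed set $\bigcup_n\{|w|=\nu_n\}$, and so is $m$.
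Let $\gamma_{n,t}$ be the image of ${\bf 1}_{|w|=\nu_n}m$ under
$(v,z,w)\mapsto(v,z+tw,\lambda)$ with $\lambda=-w$. The marginals of these measures add up to
$\varrho_t$, and $\gamma_{n,t}$ is transported in $z$ with the velocity
$w=-\nu_n\lambda/|\lambda|$. This is Part (4).

Suppose now that $\aleph<0$ and that \eqref{eq:gap} holds. For $R>1$,
$$
m^\eps\big(\{1/R<|w|<R\}\big)\le\big\|{\bf 1}_{[1/R,R]}(\eps^{-\aleph}N)\psi_0^\eps\big\|^2,
\qquad \eps^{-\aleph}N=\frac{\eps^2L}{2\eps^{2+\aleph}|D|}.
$$
By \eqref{eq:gap} and \eqref{eq:trunc}, used with an arbitrarily large fixed $K$, this bound tends to
$0$. Hence $m$ is carried by $\{w=0\}$ and $\varrho_t$ is constant. This is Part (6) for $\aleph>-1$.

\subsection{The case $\aleph=-1$}

Let $(\xi,\lambda)$ be the variables dual to $(v,z)$, and let $\Op$ be the semi-classical Weyl
quantization on $\R^{2d+p}$. Then $\frac12\eps^2L=\Op(h)$, where $h=\frac12|\omega|^2$ and
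$\omega=\xi+\frac12B(\lambda)v$. The geodesic flow $\Phi_t$ is the Hamiltonian flow of $h$. It is
complete, being given by
\begin{equation}\label{eq:flow}
\dot x=\omega\cdot V(x),\qquad\dot\omega=B(\lambda)\omega,\qquad\dot\lambda=0 .
\end{equation}
We use the following standard facts \cite[Chapters~4 and~5]{Zw}.
\begin{itemize}
\item Along a subsequence, there is $\mu\in\mathcal M^+(T^*G)$ such that
$(\Op(a)\psi_0^\eps,\psi_0^\eps)\to\int a\,d\mu$ for all $a\in\mathcal C_c^\infty(T^*G)$.
\item In operator norm, $\Op(a)\Op(b)=\Op(ab)+O(\eps)$ if $a,b$ are bounded with all their derivatives,
and $\frac i\eps[\Op(h),\Op(a)]=\Op(\{h,a\})+O(\eps)$ uniformly for $a$ in a bounded subset of
$\mathcal C_c^\infty$.
\end{itemize}
As $i\eps\partial_t\psi^\eps=\Op(h)\psi^\eps$, the derivative in $t'$ of
$(\Op(a\circ\Phi_{t-t'})\psi^\eps(t'),\psi^\eps(t'))$ is $O(\eps)$. Hence, for every $t$,
$$
(\Op(a)\psi^\eps(t),\psi^\eps(t))\longrightarrow\int a\,d\mu_t,\qquad\mu_t=(\Phi_t)_*\mu .
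$$

It remains to follow the mass which escapes to $\lambda=\infty$. Let $\beta:\R^p\to[0,1]$ be smooth,
with $\beta=0$ for $|\lambda|\le1$ and $\beta=1$ for $|\lambda|\ge2$, and set
$\beta_R=\beta(\eps D/R)$ for $R\ge1$. We claim that
\begin{equation}\label{eq:finite}
\int\phi\,|\psi^\eps(t)|^2dx-\int\phi\,|\beta_R\psi^\eps(t)|^2dx
\ \longrightarrow\ \int\phi(x)\big(1-\beta(\lambda/R)^2\big)\,d\mu_t\qquad(\eps\to0).
\end{equation}
By \eqref{eq:comm}, the left-hand side is $(f,\psi^\eps(t))+O(\eps)$ with
$f=\phi\,(1-\beta_R^2)\psi^\eps(t)$. Let $\chi\in\mathcal C_c^\infty(\R^{2d};[0,1])$ equal $1$ near $0$.
The function $f_K=\phi\,(1-\beta_R^2)\psi_K^\eps(t)$ satisfies
$\|\eps\nabla_vf_K\|\le C(K^{1/2}+R)$, since $\partial_{v_j}=V_j-\frac12[e_j,v]\cdot\nabla_z$. Together
with \eqref{eq:trunc}, this shows that $\chi(-i\eps\nabla_v/R')f\to f$ in $L^2$ as $R'\to\infty$,
uniformly in $\eps$. With this cut-off the symbol is compactly supported, and
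\eqref{eq:finite} follows by letting $\eps\to0$, then $R'\to\infty$.

We now apply Proposition~\ref{prop:waves} to $u=\beta_R\psi_K^\eps(0)$ with $K=R^{1/2}$, at the times
$s=\eps t$ and $s=0$. Since $|D|\ge R/\eps$ and $L\le K/\eps^2$ where $u$ is localised, we can take
$\delta=R^{-3/4}$, and $\eps|w|\le R^{-1/2}$ on the support of $m_u$. Using \eqref{eq:trunc} again, we
find, uniformly in $\eps$,
\begin{equation}\label{eq:infinite}
\int\phi\,|\beta_R\psi^\eps(t)|^2dx-\int\phi\,|\beta_R\psi_0^\eps|^2dx
=O\big(R^{-\sigma/4}+R^{-3/8}+|t|R^{-1/2}\big).
\end{equation}

Let $\varrho_0$ be the weak limit of $|\psi^\eps_0|^2dx$. By \eqref{eq:finite} at $t=0$, the measure
$\varrho^\infty=\varrho_0-\pi_*\mu$ is positive. We subtract \eqref{eq:finite} at time $0$ from
\eqref{eq:finite} at time $t$, use \eqref{eq:infinite}, and let $\eps\to0$, then $R\to\infty$. This
gives, for every $t$,
$$
|\psi^\eps(t,x)|^2dx\rightharpoonup\varrho^\infty+\pi_*\mu_t ,
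$$
and Part (2) follows by dominated convergence in $t$.

Finally, assume \eqref{eq:gap}. If $a\in\mathcal C_c^\infty(\{\lambda\ne0\})$, then
$\Op(a)=\Op(a)b(\eps D)+O(\eps)$ for some $b\in\mathcal C_c^\infty(\R^p\setminus\{0\})$, so
$\int a\,d\mu=0$. Thus $\mu$ is carried by $\{\lambda=0\}$, where the solutions of \eqref{eq:flow} are
the lines ${\rm Exp}(t\,\omega\cdot V)x$. We obtain \eqref{eq:lines} with
$\varrho_0^{\mathfrak z^*}=\varrho^\infty$ and $\varsigma_0$ the image of $\mu$ under
$(x,\omega,0)\mapsto(x,-\omega)$. This completes the proof of Theorem~\ref{theo:main}. \qed

\begin{remark}\label{rem:split}
The splitting constructed in \cite{FF} separates the frequencies $|D|\gtrsim\eps^{-2}$ from the lower
ones, and our argument can follow it. For $\eta>0$ and $\aleph<0$, the data
$\beta(\eps^2D/\eta)\psi_0^\eps$ satisfy \eqref{eq:Hs} and \eqref{eq:gap}, with $\mu=0$ if $\aleph=-1$.
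Their limits are therefore constant in time. For $\aleph=0$, the complementary data contribute a local
mass $O(K^{-\sigma}+(K\eta)^{2/3})$, by \eqref{eq:trunc} and Proposition~\ref{prop:escape}. This
vanishes as $\eta\to0$, then $K\to\infty$. So only the description of the frequencies
$|D|\ll\eps^{-2}$ had to be amended.
\end{remark}

\section{The counter-example}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Here $d=p=1$, $V_1=\partial_{v_1}-\frac{v_2}2\partial_z$ and $V_2=\partial_{v_2}+\frac{v_1}2\partial_z$.
We identify $v$ with $v_1+iv_2=|v|\e^{i\vartheta}$. Let $n=\lceil\eps^\aleph\rceil\ge2$ and
$a=(\eps n)^2$, and define
$$
\psi_0^\eps(v,z)=\frac{c\,v^n}{(a+\frac14|v|^2-iz)^{n+1}}
=\frac c{n!}\int_0^\infty\e^{i\lambda z}\lambda^n\e^{-a\lambda}\,v^n\e^{-\lambda|v|^2/4}\,d\lambda ,
$$
with $c>0$ such that $\|\psi_0^\eps\|=1$. At the frequency $\lambda$, the operator $L$ is
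$-\Delta_v-i\lambda\partial_\vartheta+\frac14\lambda^2|v|^2$. It has the eigenfunction
$v^n\e^{-\lambda|v|^2/4}$, with eigenvalue $(2n+1)\lambda$. Hence $L$ acts on $\psi_0^\eps$ as
$(2n+1)D$, and
\begin{equation}\label{eq:exact}
\psi^\eps(t,v,z)=\psi_0^\eps\big(v,z-\eps^{-\aleph}(n+\tfrac12)t\big),
\qquad\eps^{-\aleph}(n+\tfrac12)\longrightarrow1 .
\end{equation}

The integral $\int|v|^{2n}\e^{-\lambda|v|^2/2}dv$ is proportional to $\lambda^{-n-1}$. So the spectral
measure of $D$ in the state $\psi_0^\eps$ is the probability proportional to
$\lambda^{n-1}\e^{-2a\lambda}d\lambda$ on $(0,\infty)$, for which the means of $\lambda$ and
$1/\lambda$ are $n/(2a)$ and $2a/(n-1)$. Therefore
$$
\eps^2\|L^{1/2}\psi_0^\eps\|^2=\frac{2n+1}{2n},\qquad
\eps^{-2}\|L^{-1/2}\psi_0^\eps\|^2=\frac{2n^2}{(2n+1)(n-1)},
$$
and \eqref{eq:Hs} holds with $\sigma=1$.

In the variables $y=|v|^2/(4a)$ and $q=z/(a(1+y))$, the probability $|\psi_0^\eps|^2dx$ is
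proportional to
$$
\Big(\frac y{(1+y)^2(1+q^2)}\Big)^n\,\frac{dy\,dq\,d\vartheta}{(1+y)(1+q^2)} .
$$
This is integrable already for $n=1$. The function in parentheses vanishes at infinity and attains its
maximum only at $(y,q)=(1,0)$, so the probability concentrates there as $n\to\infty$. Now $a\to0$ if
$\aleph>-1$, and $a\to1$ if $\aleph=-1$. In view of \eqref{eq:exact}, $\varrho_t$ is as announced.

Suppose that \eqref{eq:lines} holds for almost every $t$ when $\aleph=-1$. All the measures are positive
and $\varrho_t$ is carried by $\{|v|=2\}$. By Fubini's theorem, for $\varsigma_0$-almost every
$(x,\omega)$, we have $|v-t\omega|=2$ for almost every $t$. This forces $\omega=0$. Then $\varrho_t$ does
not depend on $t$, a contradiction.
\end{proof}

\begin{remark}
The gap in \cite{FF} lies in Lemma~4.2, on which Theorem~2.10~(iii) of that article rests. The lemma
asserts that the symbols commuting with the harmonic oscillator $H(\lambda)$ restrict, above
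$\lambda=0$, onto all of $\mathcal C_0(G\times\mathfrak v^*)$. On the three-dimensional Heisenberg group,
such a symbol commutes with the operators $\e^{i\theta H(\lambda)/|\lambda|}$, which implement the
rotations of $\mathfrak v$. Its restriction is therefore radial in $\omega$, and there are too few test
symbols to derive a transport equation along $\omega\cdot V$.
\end{remark}

\end{document}
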